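\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problem}{Pinching Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Pinching of Lagrangian submanifolds]{Optimal Pinching for Lagrangian Submanifolds of the Nearly K\"ahler Six-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal Ricci and scalar curvature pinching constants for Lagrangian submanifolds of the nearly K\"ahler $\mathbb S^6$. A complete one with $\Ric\geqslant\frac18$ is totally geodesic, has constant curvature $\frac1{16}$, or is the Berger sphere that spans the Lawson--Osserman cone. Consequently, the first gap for the squared norm of the second fundamental form is $\frac{25}{8}$. Both results follow from a new integral inequality.
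\end{abstract}
\maketitle

\section{Introduction}

The octonions define a nearly K\"ahler structure $J$ on the unit sphere $\mathbb S^6$, with automorphism group $G_2$. An immersed submanifold $M^3$ is \emph{Lagrangian} if $J(TM)$ is its normal bundle. Equivalently, the cone over $M$ is coassociative in $\mathbb R^7$ \cite{HL,Lotay}. Ejiri \cite{Ejiri} showed that such an $M$ is minimal. We write $h$ for its second fundamental form and $S=|h|^2$. Three homogeneous examples will concern us.
\[
\begin{array}{l|c|c}
 & \text{eigenvalues of }\Ric & S\\ \hline
\text{the totally geodesic sphere} & 2,\ 2,\ 2 & 0\\[2pt]
\text{the Berger sphere of \cite{DVV}} & \frac{11}8,\ \frac{11}8,\ \frac18 & \frac{25}8\\[2pt]
\text{Ejiri's sphere of curvature }\frac1{16} & \frac18,\ \frac18,\ \frac18 & \frac{45}8
\end{array}
\]
The Berger sphere is the link of the Lawson--Osserman cone \cite{LO}; see \cite{HL,Lotay}.

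For the sectional curvature $K$, the pinching question was settled in 1990. Dillen--Opozda--Verstraelen--Vrancken \cite{DOVV} had proved that $K>\frac1{16}$ forces a closed $M$ to be totally geodesic. Dillen--Verstraelen--Vrancken \cite{DVV} then showed that these three examples are the only complete ones with $K\geqslant\frac1{16}$. This leaves the two weaker curvatures; see \cite{ADV,HYY,HYaoY}.

\begin{problem}
Find the best lower bound for $\Ric$, and the best upper bound for $S$, that force a closed Lagrangian submanifold of $\mathbb S^6$ to be totally geodesic. Determine the submanifolds that attain these bounds.
\end{problem}

Anti\'c--Djori\'c--Vrancken \cite{ADV} proved that $\Ric\geqslant\frac34$ suffices; see Hu--Yao--Yin \cite{HYaoY} for later work on the Ricci curvature. Simons' formula \cite{Simons} and the matrix inequality of Li--Li \cite{LL} show that $S<\frac52$ suffices. Hu--Yin--Yin \cite{HYY} characterized the totally geodesic and Berger spheres by $S\leqslant\frac54+\frac32\Theta^2$, where $\Theta=\max_{|u|=1}\langle h(u,u),Ju\rangle$. Luo--Sun--Yin \cite{LSY1} did so by $S\leqslant\frac{75}{56}+\frac{10}7\Theta^2$. Both conditions involve the auxiliary function $\Theta$. As far as we know, both parts of the problem have remained open.

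For general minimal submanifolds of spheres, the Li--Li constant $\frac{2n}3$ was recently improved by Li--Zhao \cite{LZ}, Lei \cite{Lei} and Xu--Zhao \cite{XZ}, and the sharp value $n$ was treated by Ge--Jia--Li \cite{GJL}. Because of the Clifford hypersurfaces, no such general gap can extend past $S=3$ in dimension three. Luo--Sun--Yin \cite{LSY2} found the sharp first gap for minimal Legendrian submanifolds.

Our first result is an integral inequality. Let $\ell$ be the negative of the trace-free Ricci tensor.

\begin{theorem}\label{A}
Every closed Lagrangian submanifold $M$ of $\mathbb S^6$ satisfies
\[
\int_M\left[\Big(\frac{15}4-\frac23S\Big)S^2+\Big(\frac{121}8-8S\Big)|\ell|^2-\Big(18-\frac{105}{8S}\Big)\tr\ell^3\right]\leqslant0,
\]
where the integrand is taken to be $0$ at the zeros of $S$.
\end{theorem}

It solves both parts of the problem.

\begin{theorem}\label{B}
Let $M$ be a complete connected Lagrangian submanifold of $\mathbb S^6$ with $\Ric\geqslant\frac18$. Then, up to the action of $G_2$, its image is the totally geodesic sphere, the Berger sphere, or Ejiri's sphere. In particular, if $\Ric>\frac18$, then $M$ is totally geodesic.
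\end{theorem}

\begin{theorem}\label{C}
Let $M$ be a complete connected Lagrangian submanifold of $\mathbb S^6$ with $S\leqslant\frac{25}8$. Then either $M$ is totally geodesic, or $S\equiv\frac{25}8$ and the image of $M$ is $G_2$-congruent to the Berger sphere.
\end{theorem}

Thus, among non-flat coassociative cones with closed connected link, the Lawson--Osserman cone is the unique one whose link has the least value of $\max S$. The same argument applies to links of special Lagrangian cones in $\mathbb C^4$.

\begin{theorem}\label{D}
Let $M^3$ be a closed connected minimal Legendrian submanifold of $\mathbb S^7$ with $\Ric\geqslant0$. Then $M$ is totally geodesic, or it covers the minimal Calabi product of a totally geodesic $\mathbb S^2$ and a point, or it covers the flat minimal Legendrian torus.
\end{theorem}

This was proved in \cite{DV} under the assumption $K\geqslant0$. Since $S\leqslant\frac{10}3$ implies $\Ric\geqslant0$, it also contains the case $n=3$ of \cite{LSY2}.

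The strategy comes from Lei \cite{Lei}. The Li--Li inequality is nearly an equality only when $h$ is close to a two-dimensional Veronese block. At such a block the Ricci identity forces $h$ to have large derivatives, and this gain can be fed back into the integrated Simons formula. Lei measures the gain by $|\nabla^2h|^2$. To reach a sharp constant, we apply the Ricci identity to the quadratic tensor $2g-\Ric$ instead, using a connection with torsion for which all three examples are parallel. The resulting formula is a relative of an integral identity of Peng--Terng \cite{PT}. Weighted integral identities are also used in \cite{GJL}.

\section{Preliminaries}

Let $M$ be Lagrangian in $\mathbb S^6$, with Levi-Civita connection $\nabla$, and put $\sigma(X,Y,Z)=\langle h(X,Y),JZ\rangle$. We use the following standard facts \cite{Ejiri,DVV}. The tensor $\sigma$ is symmetric and trace-free. Moreover, $M$ can be oriented so that $(\overline\nabla_XJ)Y=J(X\times Y)$ for tangent vectors $X,Y$, where $\times$ is the cross product of $M$. Hence $\nabla^\perp_XJY=J(\nabla_XY+X\times Y)$, and
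\begin{equation}\label{dh}
\langle(\nabla_Xh)(Y,Z),JW\rangle=(\nabla_X\sigma)(Y,Z,W)-\sigma(Y,Z,X\times W).
\end{equation}
In this case we set $\tau=\frac14$.

If $M^3$ is minimal and Legendrian in $\mathbb S^7\subset\mathbb C^4$, we define $\sigma$ by the same formula, with $J$ the complex structure of $\mathbb C^4$. Then $\sigma$ is symmetric and trace-free, $|\sigma|=|h|$, and $\nabla\sigma$ is symmetric \cite{DV}. In this case we pass to an oriented cover and set $\tau=0$.

In both cases, put
\[
c=1-\tau^2,\qquad D_XY=\nabla_XY+\tau X\times Y,\qquad T=D\sigma .
\]
We work in oriented orthonormal frames. Repeated indices are summed unless they label eigenvalues, and $\varepsilon_{ijk}$ is the volume form. The connection $D$ is metric. It has the same divergence on vector fields as $\nabla$, so we may integrate by parts with $D$.

\begin{lemma}[cf.\ \cite{HYY}]\label{sym}
The tensor $T$ is totally symmetric and trace-free.
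\end{lemma}

\begin{proof}
Only the Lagrangian case needs proof. The right side of \eqref{dh} equals
\[
T(X,Y,Z,W)+\tau\sigma(X\times Y,Z,W)+\tau\sigma(Y,X\times Z,W)+(\tau-1)\sigma(Y,Z,X\times W).
\]
Put $X=e_i$, $Y=e_j$ and contract with $\varepsilon_{aij}$. The left side of \eqref{dh} gives zero by the Codazzi equation. Since $\sigma$ is trace-free, the last three terms give $(2\tau+\tau+\tau-1)\sigma(e_a,Z,W)=0$. So $T$ is symmetric in its first two arguments. It is also symmetric and trace-free in its last three.
\end{proof}

Define
\[
L_{ij}=\sigma_{iab}\sigma_{jab},\qquad \ell=L-\tfrac S3g,\qquad v=\tfrac12\nabla S .
\]
Then $\tr L=S$, and the Gauss equation gives $\Ric=2g-L$. Choose a frame that diagonalizes $L$, with eigenvalues $L_m$, and let $\ell_m=L_m-\frac S3$. In dimension three this frame also diagonalizes the curvature operator. The sectional curvature of the plane $e_m^\perp$ is
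\begin{equation}\label{K}
K_m=1-\tfrac S2+L_m .
\end{equation}
The torsion of $D$ is $2\tau X\times Y$, and its curvature is
\[
R^D(X,Y)Z=R(X,Y)Z-\tau^2\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big).
\]
So $R^D$ is diagonal in the same frame, with eigenvalues $k_m=K_m-\tau^2=c-\frac S6+\ell_m$. The Ricci identity reads
\begin{equation}\label{ricci}
D_kD_i-D_iD_k=R^D(e_k,e_i)-2\tau\varepsilon_{kim}D_m .
\end{equation}
Finally, set
\begin{align}
E&=\sum_mk_m(3S-5L_m)=4cS-\tfrac23S^2-5|\ell|^2,\label{E}\\
q&=k_1(L_2-L_3)^2+k_2(L_3-L_1)^2+k_3(L_1-L_2)^2\notag\\
&=\big(3c-\tfrac S2\big)|\ell|^2-3\tr\ell^3,\label{q}
\end{align}
and let $Y_{ij}=\varepsilon_{imk}D_mL_{kj}$ be the curl of $L$.

\begin{theorem}
We have Simons' formula
\begin{equation}\label{simons}
\tfrac12\Delta S=|T|^2+E .
\end{equation}
If $M$ is closed, then also
\begin{equation}\label{comm}
\int_Mq=\int_M\Big[\,|v|^2-D_kL_{ij}\,D_iL_{kj}+2\tau\langle L,Y\rangle\Big].
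\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{sym} and \eqref{ricci},
\[
D_lD_l\sigma_{ijk}=D_lD_i\sigma_{ljk}=(R^D(e_l,e_i)\sigma)_{ljk}.
\]
The torsion term $\varepsilon_{lim}T_{mljk}$ vanishes because $T$ is symmetric. Fix $\{i,l,m\}=\{1,2,3\}$. By the Gauss equation,
\begin{align*}
\sum_{j,a}\sigma_{ija}(R^D(e_l,e_i)\sigma)_{lja}
&=k_m\Big[L_i-2\sum_a(\sigma_{iia}\sigma_{lla}-\sigma_{ila}^2)\Big]\\
&=k_m\big[L_i-2(K_m-1)\big].
\end{align*}
By \eqref{K}, the two orderings of $i,l$ add up to $k_m(3S-5L_m)$. This proves \eqref{simons}.

Next,
\begin{equation}\label{DL}
D_kL_{ij}=T_{kiab}\sigma_{jab}+T_{kjab}\sigma_{iab},\qquad\text{so}\qquad D_kL_{kj}=v_j .
\end{equation}
We integrate by parts and apply \eqref{ricci}:
\begin{align*}
\int_MD_kL_{ij}D_iL_{kj}&=-\int_ML_{ij}D_kD_iL_{kj}\\
&=\int_M\Big[|v|^2-L_{ij}(R^D(e_k,e_i)L)_{kj}+2\tau\varepsilon_{kim}L_{ij}D_mL_{kj}\Big].
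\end{align*}
For fixed $\{i,k,m\}=\{1,2,3\}$ we have $(R^D(e_k,e_i)L)_{ki}=k_m(L_i-L_k)$. Hence the curvature term $L_{ij}(R^D(e_k,e_i)L)_{kj}$ equals $q$, and \eqref{comm} follows.
\end{proof}

At the Veronese block, $L$ has eigenvalues $(0,\frac S2,\frac S2)$. There $E=4cS-\frac32S^2$ becomes negative as soon as $S>\frac{8c}3$, whereas $q=\frac c2S^2$ is positive. This is the gain that we exploit.

\section{An upper bound for the curl of $L$}

Let $\mathcal H_k$ denote the space of symmetric trace-free $k$-tensors on $\mathbb R^3$, with the tensor norm. We identify a symmetric tensor with its polynomial $u\mapsto U(u,\dots,u)$. The two lemmas below hold for every $\sigma\in\mathcal H_3$.

\begin{lemma}\label{35}
$0\leqslant L\leqslant\frac35Sg$.
\end{lemma}

\begin{proof}
Clearly $L\geqslant0$. Take any orthonormal frame and let $a,b,d$ run over $\{1,2\}$. Then
\[
3S-5L_{33}=-2\sigma_{333}^2-\sum_a\sigma_{33a}^2+4\sum_{a,b}\sigma_{3ab}^2+3\sum_{a,b,d}\sigma_{abd}^2 .
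\]
Since $\sigma$ is trace-free, $\sigma_{333}^2\leqslant2\sum_{a,b}\sigma_{3ab}^2$ and $\sigma_{33a}^2\leqslant2\sum_{b,d}\sigma_{abd}^2$. So the right side is nonnegative.
\end{proof}

For $H\in\mathcal H_2$, let $\sigma(H)$ be the vector with components $\sigma_{kij}H_{ij}$. Let $\Psi_H\in\mathcal H_4$ be the trace-free part of the quartic
\[
U_H(u)=\det\big(Hu,\ u,\ \sigma(u,u,\cdot)\big).
\]
We write $\Psi=\Psi_\ell$.

\begin{lemma}\label{psi}
For all $H\in\mathcal H_2$,
\begin{equation}\label{psiH}
28|\Psi_H|^2=13S|H|^2-15\tr(H^2L)-10|\sigma(H)|^2\leqslant11S|H|^2 .
\end{equation}
Moreover,
\begin{equation}\label{psil}
|\Psi|^2=\tfrac16S|\ell|^2-\tfrac54\tr\ell^3 .
\end{equation}
\end{lemma}

\begin{proof}
As representations of $SO(3)$,
\[
\Sym^2\mathcal H_2=\mathcal H_0\oplus\mathcal H_2\oplus\mathcal H_4,\qquad
\Sym^2\mathcal H_3=\mathcal H_0\oplus\mathcal H_2\oplus\mathcal H_4\oplus\mathcal H_6 .
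\]
So the invariants that are quadratic in each of $H$ and $\sigma$ form a space of dimension three. We evaluate on the cubics
\[
f_1=6u_1u_2u_3,\qquad f_2=u_1^3-3u_1u_2^2,\qquad f_3=2u_3^3-3u_3(u_1^2+u_2^2).
\]
In the table, $L$ and $H$ are diagonal.
\[
\begin{array}{c|c|c|c|c|c|c}
\sigma&L&H&S|H|^2&\tr(H^2L)&|\sigma(H)|^2&|\Psi_H|^2\\ \hline
f_1&(2,2,2)&(1,-1,0)&12&4&0&24/7\\
f_2&(2,2,0)&(-1,-1,2)&24&4&0&9\\
f_3&(2,2,6)&(-1,-1,2)&60&28&36&0
\end{array}
\]
The last column is obtained as follows.
\begin{itemize}
\item For $f_1$, we have $U_H=2(2u_1^2u_2^2-u_1^2u_3^2-u_2^2u_3^2)$. Its squared norm is $4$, and its trace is the trace-free matrix $\frac13\operatorname{diag}(1,1,-2)$. Thus $|\Psi_H|^2=|U_H|^2-\frac67|\tr U_H|^2=\frac{24}7$.
\item For $f_2$, the quartic $U_H=3u_3(u_2^3-3u_1^2u_2)$ is harmonic and has squared norm $9$.
\item For $f_3$, the three vectors in the determinant lie in the span of $u$ and $e_3$, so $U_H=0$.
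\end{itemize}
The table shows that $S|H|^2$, $\tr(H^2L)$ and $|\sigma(H)|^2$ are linearly independent, so they form a basis. It then gives the identity in \eqref{psiH}.

For the inequality, diagonalize $H$ with eigenvalues satisfying $\mu_1^2\geqslant\mu_2^2\geqslant\mu_3^2$. Since $\mu_1=-\mu_2-\mu_3$, we have $|H|^2\leqslant3(\mu_2^2+\mu_3^2)$. By Lemma \ref{35},
\[
\tr(H^2L)\geqslant\mu_2^2(S-L_{33})+\mu_3^2L_{33}\geqslant\tfrac25S\mu_2^2+\tfrac35S\mu_3^2\geqslant\tfrac2{15}S|H|^2 .
\]
This proves \eqref{psiH}.

The $SO(3)$-invariant polynomials on $\mathcal H_3$ are the classical invariants of the binary sextic. They are generated in degrees $2,4,6,10,15$, with one generator in each of these degrees; for the even ones see \cite{SB}. So the invariants of degree six form a space of dimension three. On $f_1,f_2,f_3$, the quadruple $(S,|\ell|^2,\tr\ell^3,|\sigma(\ell)|^2)$ takes the values
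\[
(6,0,0,0),\qquad\big(4,\tfrac83,-\tfrac{16}9,0\big),\qquad\big(10,\tfrac{32}3,\tfrac{128}9,64\big).
\]
Hence $S^3$, $S|\ell|^2$, $\tr\ell^3$ form a basis, and
\[
|\sigma(\ell)|^2=\tfrac13S|\ell|^2+2\tr\ell^3 .
\]
Also $\tr(\ell^2L)=\frac13S|\ell|^2+\tr\ell^3$. Taking $H=\ell$ in \eqref{psiH} gives \eqref{psil}.
\end{proof}

We return to the submanifold $M$.

\begin{theorem}\label{curl}
At every point of $M$,
\[
|Y|^2\leqslant\tfrac{11}{28}S|T|^2+\tfrac12|v|^2,\qquad\langle L,Y\rangle=\langle T,\Psi\rangle .
\]
\end{theorem}

\begin{proof}
Since $L$ is symmetric, $Y$ is trace-free. Also
\[
\varepsilon_{pij}Y_{ij}=D_jL_{pj}-D_pS=-v_p ,
\]
so the skew part of $Y$ has squared norm $\frac12|v|^2$.

By \eqref{DL} and Lemma \ref{sym}, $Y_{ij}=\varepsilon_{imk}T_{mjab}\sigma_{kab}$. Therefore
\[
\langle H,Y\rangle=\langle T,U_H\rangle=\langle T,\Psi_H\rangle\qquad\text{for all }H\in\mathcal H_2 .
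\]
The choice $H=\ell$ gives the second assertion. Now let $H$ be the symmetric part of $Y$. By \eqref{psiH},
\[
|H|^2=\langle T,\Psi_H\rangle\leqslant\big(\tfrac{11}{28}S\big)^{1/2}|T|\,|H| .
\]
This gives the first assertion.
\end{proof}

\section{Estimates for the eigenvalues of $L$}

Define
\begin{equation}\label{F}
F=6q+SE-168\,\tau^2\,\frac{|\Psi|^2}S .
\end{equation}
By \eqref{psiH}, the quotient $|\Psi|^2/S$ extends continuously by $0$ to the zeros of $S$. By \eqref{E}, \eqref{q} and \eqref{psil}, the function $F$ depends only on the eigenvalues of $L$.

\begin{theorem}\label{alg}
At a point where $\Ric\geqslant2\tau^2$, we have $F\geqslant0$. If $F=0$ there, then the eigenvalues of $L$ are
\begin{equation}\label{three}
(0,0,0),\qquad(2c,2c,2c),\qquad\text{or}\qquad\big(\tfrac{2c}3,\tfrac{2c}3,2c\big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $S>0$ and $L_1\leqslant L_2\leqslant L_3$. The hypothesis says that $r=2c-L_3\geqslant0$. Write
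\[
(\ell_1,\ell_2,\ell_3)=S\big(-\tfrac x2-y,\ -\tfrac x2+y,\ x\big),\qquad w=x(4-15x).
\]
The ordering and Lemma \ref{35} give
\[
0\leqslant x\leqslant\tfrac4{15},\qquad0\leqslant y\leqslant\tfrac32x,\qquad w\geqslant0 .
\]
We have
\[
|\ell|^2=S^2\big(\tfrac32x^2+2y^2\big),\qquad\tr\ell^3=S^3\big(\tfrac34x^3-3xy^2\big),\qquad2c=r+\big(\tfrac13+x\big)S .
\]
Substitution in \eqref{E}, \eqref{q} and \eqref{psil} yields
\begin{gather*}
E=2rS+S^2\big(\tfrac12w-10y^2\big),\qquad q=\tfrac32r|\ell|^2+12xy^2S^3,\\
|\Psi|^2=S^3\psi,\qquad\text{where}\quad\psi=\tfrac1{16}xw+\tfrac1{12}(4+45x)y^2 .
\end{gather*}
For both $\tau=0$ and $\tau=\frac14$ we have $168\tau^2\leqslant\frac{28}5\cdot2c$. Therefore
\[
F\geqslant r\Big(2S^2+9|\ell|^2-\frac{28}5\frac{|\Psi|^2}S\Big)+S^3\Phi,
\]
where
\[
\Phi=\tfrac12w+(72x-10)y^2-\tfrac{28}{15}(1+3x)\psi .
\]
By \eqref{psiH}, $\frac{28}5|\Psi|^2/S\leqslant\frac{11}5|\ell|^2$. Hence
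\begin{equation}\label{Flow}
F\geqslant2rS^2+S^3\Phi .
\end{equation}

For fixed $x$, the function $\Phi$ is affine in $y^2$, so we examine the two endpoints. At $y=0$,
\[
\Phi=w\Big(\frac12-\frac7{60}x(1+3x)\Big)\geqslant\frac25\,w .
\]
At $y=\frac32x$ we have $\psi=x^2(1+\frac{15}2x)$, and, using $x\leqslant\frac4{15}$,
\[
\Phi=x\Big(2-\frac{478}{15}x+\frac{712}5x^2-42x^3\Big)\geqslant x\,(2-32x+131x^2).
\]
The last quadratic is positive because $32^2<8\cdot131$. Thus $\Phi\geqslant0$, and $\Phi=0$ only if $y=0$ and $x\in\{0,\frac4{15}\}$.

By \eqref{Flow}, $F\geqslant0$, and $F=0$ also requires $L_3=2c$. The two values of $x$ then give the last two triples in \eqref{three}.
\end{proof}

\section{A lower bound for $|T|^2$}

We now convert the commutator formula \eqref{comm} into a weighted lower bound for the derivative of $\sigma$.

\begin{lemma}\label{cross}
At every point of $M$,
\[
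|v|^2-D_kL_{ij}D_iL_{kj}\leqslant\tfrac{11}{84}S|T|^2+\tfrac1{10}|v|^2 .
\]
\end{lemma}

\begin{proof}
Put $C=D_kL_{ij}D_iL_{kj}$, and let $P$ be the total symmetrization of $DL$. Then
\[
|P|^2=\tfrac13\big(|DL|^2+2C\big),\qquad|Y|^2=|DL|^2-C,
\]
so $C=|P|^2-\frac13|Y|^2$. By \eqref{DL}, the trace of $P$ is $\frac43v$. A symmetric $3$-tensor on $\mathbb R^3$ satisfies $|P|^2\geqslant\frac35|\tr P|^2$, and thus $|P|^2\geqslant\frac{16}{15}|v|^2$. Theorem \ref{curl} now gives
\[
|v|^2-C\leqslant\tfrac{11}{84}S|T|^2+\big(1-\tfrac{16}{15}+\tfrac16\big)|v|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
If $M$ is closed, then
\[
\int_M\Big(S|T|^2+\frac35|v|^2\Big)\geqslant\int_M\Big(6q-168\,\tau^2\,\frac{|\Psi|^2}S\Big).
\]
\end{theorem}

\begin{proof}
Theorem \ref{curl} and Young's inequality give
\[
2\tau\langle L,Y\rangle=2\tau\langle T,\Psi\rangle\leqslant\frac1{28}S|T|^2+28\,\tau^2\,\frac{|\Psi|^2}S .
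\]
At the zeros of $S$ both sides vanish. Insert this and Lemma \ref{cross} into \eqref{comm}, and note that $\frac{11}{84}+\frac1{28}=\frac16$.
\end{proof}

\section{The pinching theorems}

\begin{theorem}\label{int}
If $M$ is closed, then $\int_MF\leqslant0$.
\end{theorem}

\begin{proof}
Multiplying \eqref{simons} by $S$ and integrating, we get
\[
\int_M\big(S|T|^2+2|v|^2\big)=-\int_MSE .
\]
Together with Theorem \ref{lower}, this gives $\int_MF\leqslant-\frac75\int_M|v|^2\leqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\tau=\frac14$ and $c=\frac{15}{16}$, formulas \eqref{E}, \eqref{q} and \eqref{psil} show that $F$ is the stated integrand. Apply Theorem \ref{int}.
\end{proof}

\begin{theorem}\label{sec}
If $M$ is closed and $\Ric\geqslant2\tau^2$, then every sectional curvature of $M$ is at least $\tau^2$.
\end{theorem}

\begin{proof}
By Theorems \ref{alg} and \ref{int}, $F\equiv0$. So at each point the eigenvalues of $L$ form one of the triples \eqref{three}. By \eqref{K}, the eigenvalues of the curvature operator are then, respectively,
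\[
(1,1,1),\qquad(\tau^2,\tau^2,\tau^2),\qquad\big(\tau^2,\tau^2,1+\tfrac c3\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Myers' theorem, $M$ is closed. Theorem \ref{sec} with $\tau=\frac14$ gives $K\geqslant\frac1{16}$. The main theorem of \cite{DVV} states that the image of a complete connected Lagrangian submanifold of $\mathbb S^6$ with $K\geqslant\frac1{16}$ is $G_2$-congruent to the totally geodesic sphere, the Berger sphere, or Ejiri's sphere. In the last two cases, $\frac18$ is an eigenvalue of $\Ric$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Lemma \ref{35} gives $\Ric\geqslant2-\frac35S\geqslant\frac18$, so Theorem \ref{B} applies. Ejiri's sphere is excluded because it has $S=\frac{45}8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Theorem \ref{sec} with $\tau=0$, applied to an oriented finite cover, gives $K\geqslant0$. By \cite{DV}, a closed connected minimal Legendrian submanifold of $\mathbb S^7$ with $K\geqslant0$ is totally geodesic or covers one of the two listed examples.
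\end{proof}

The Berger sphere shows that neither $\frac18$ in Theorem \ref{B} nor $\frac{25}8$ in Theorem \ref{C} can be improved as a threshold for being totally geodesic.

\end{document}
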